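\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\newcommand{\we}{\wedge}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\tb}{\tilde\beta}
\newcommand{\np}[1]{\langle #1\rangle}

\title{Uniqueness for mixed Monge--Amp\`ere equations with arbitrary currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for uniqueness in the non-pluripolar equation $\np{S^m\we R_1\we\dots\we R_{n-m}}=\mu\neq0$ on a compact K\"ahler manifold. Nothing is assumed about the cohomology classes or the singularities of the solutions. The $R_i$ are arbitrary closed positive $(1,1)$-currents, possibly of zero volume. Dinew's uniqueness theorem in $\mathcal E(X,\om)$ is a special case. The proof rests on a weak Hodge inequality and on a monotonicity formula for degenerate Laplacians. We also deduce a uniqueness theorem for products of lower degree.
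\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$. The non-pluripolar product $\np{\cdot}$ of Boucksom, Eyssidieux, Guedj and Zeriahi \cite{BEGZ} is defined for any closed positive $(1,1)$-currents on $X$. The Monge--Amp\`ere equation and its mixed versions therefore make sense with no regularity assumption.

In this generality the uniqueness problem reads as follows. Fix such currents $R_1,\dots,R_{n-m}$ and write $\Om=R_1\we\dots\we R_{n-m}$. If
\begin{equation}\label{eq}
\np{S^m\we\Om}=\mu=\np{T^m\we\Om},
\end{equation}
when, and in what sense, do $S$ and $T$ agree?

Most of what is known concerns $m=n$ and two currents in one cohomology class. Calabi \cite{Ca} treated K\"ahler forms. Bounded potentials were studied by Ko\l odziej \cite{Ko} and settled by B\l ocki \cite{Bl}. Guedj and Zeriahi \cite{GZ1} covered potentials of finite energy. Dinew then reached the whole class $\mathcal E(X,\om)$ of $\om$-psh functions with full Monge--Amp\`ere mass, where $\om$ is a K\"ahler form.

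\begin{theorem}[\cite{Di2}]\label{dinew}
Two functions in $\mathcal E(X,\om)$ with the same Monge--Amp\`ere measure differ by a constant.
\end{theorem}

This was extended to big classes in \cite{BEGZ}. Darvas, Di Nezza and Lu \cite{DDL1,DDL2,DDL3} extended it to potentials with a common model singularity type of positive mass. Dinew's method has also been adapted to Hessian equations \cite{DL}, to closed forms on Hermitian manifolds \cite{LWZ} and to generalized Monge--Amp\`ere equations \cite{Mu}. Different classes are compared in Teissier's proportionality problem, which was solved for nef and big classes by Boucksom, Favre and Jonsson \cite{BFJ} and by Fu and Xiao \cite{FX}.

Dinew's method needs a global potential for $S-T$ and a solution of an auxiliary equation of the same type. Neither is at hand for \eqref{eq}. Moreover, if the $R_i$ have zero volume, the linearized operator can have an infinite-dimensional kernel. Our main result says that, even so, one inequality between total masses decides the problem.

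\begin{theorem}\label{main}
Let $2\le m\le n$, and let $S,T,R_1,\dots,R_{n-m}$ be closed positive $(1,1)$-currents satisfying \eqref{eq} with $\mu\ne0$. The following conditions are equivalent:
\begin{enumerate}
\item $\int_X\np{S^k\we T^{m-k}\we\Om}\le\mu(X)$ for some $0<k<m$;
\item $\np{S\we\Om}=\np{T\we\Om}$.
\end{enumerate}
Those $R_i$ which are K\"ahler currents may be deleted from {\rm(2)}. In particular, if all of them are K\"ahler currents, or if $m=n$, then {\rm(1)} is equivalent to $\np S=\np T$.
\end{theorem}

Condition (1) is automatic for two currents with the same class and model singularity type. Hence Theorem \ref{dinew} and its extensions in \cite{BEGZ,DDL1,DDL2} are special cases, and they now have a version for every $\Om$ (Corollary \ref{cor}). The examples in Section 4 show that $\mu\neq0$ is needed, that $\Om$ cannot always be cancelled, and that $\Om$ cannot be replaced by a general closed positive current.

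Below the top degree no inequality between masses is required.

\begin{theorem}\label{lower}
Let $S,T,R_1,\dots,R_p$ be closed positive $(1,1)$-currents, let $\Om=R_1\we\dots\we R_p$, and let $2\le m<n-p$. If $\np{S^m\we\Om}=\np{T^m\we\Om}$ and $\np{S^{m+1}\we\Om}\ne0$, then $\np{S\we\Om}=\np{T\we\Om}$.
\end{theorem}

The essential case of Theorem \ref{main} is $m=2$. Put $\Theta=\np{(S+T)\we\Om}$. A pointwise Hodge inequality gives $\np{(S-T)\we\Om}=\lambda\Theta$, where $\lambda$ is a bounded function that vanishes $\mu$-almost everywhere. It remains to prove that $\lambda$ also vanishes on the part of $\Theta$ that $\mu$ does not see. For this we use a monotonicity formula to show that $\lambda^2\Theta$ is $dd^c$-closed and numerically proportional to $\Theta$.

Several ideas come from elsewhere. The passage from Alexandrov's inequality to a Hodge inequality through a linear elliptic equation is due to Gromov \cite{Gr}, and Wang \cite{Wa} used it with complete metrics. Shenfeld and van Handel \cite{SvH} studied extremals of mixed volumes through degenerate Dirichlet forms. The link between Hodge index theorems and Calabi's theorem appears in \cite{YZ}. The step from $\lambda$ to $\lambda^2$ is modelled on the renormalization argument of DiPerna and Lions \cite{DPL}.

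\section{Preliminaries}

All products of closed positive $(1,1)$-currents are non-pluripolar from now on. We drop the brackets and often the wedge signs. By \cite[Section 1]{BEGZ} these products are closed positive currents with no mass on pluripolar sets. They are symmetric, multilinear and local in the plurifine topology, and smooth factors act by the ordinary wedge product. We extend them linearly to differences of positive currents. A K\"ahler current is a closed $(1,1)$-current that dominates a K\"ahler form.

Let $\cB$ be the algebra of differences of bounded quasi-psh functions. If $f,g\in\cB$ and $\Theta$ is a product of $n-1$ currents, then
\begin{equation}\label{ibp}
\int_X f\,dd^cg\we\Theta=\int_X g\,dd^cf\we\Theta=-\int_X df\we d^cg\we\Theta,
\end{equation}
see \cite{Xia,Lu}. The Leibniz rule, the chain rule and the Cauchy--Schwarz inequality carry over from Bedford--Taylor theory by plurifine locality.

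We use the Bedford--Taylor convergence theorem in the following form \cite[Theorem 4.26]{GZ2}. Suppose that uniformly bounded psh functions $u^i_j$ decrease to $u^i$, and that uniformly bounded quasi-continuous functions $\chi_j$ converge in capacity to a quasi-continuous $\chi$. Then $\chi_j\bigwedge_i dd^cu^i_j\to\chi\bigwedge_i dd^cu^i$ weakly.

We also use Alexandrov's inequality (see \cite{Gr,Wa}). Let $\gamma$ be a real $(1,1)$-form, $A$ a positive definite one, and $\Om$ a product of $n-2$ positive definite ones. Then, pointwise,
\begin{equation}\label{alex}
\gamma A\Om=hA^2\Om\quad\Longrightarrow\quad\gamma^2\Om\le h^2A^2\Om .
\end{equation}

\begin{lemma}\label{test}
Let $P$ be a real linear combination of products of $p<n$ closed positive $(1,1)$-currents.
\begin{enumerate}
\item[(a)] If $P\om_1\cdots\om_{n-p}=0$ for all K\"ahler forms $\om_i$, then $P=0$.
\item[(b)] If $P=0$ as a current, then $AP=0$ for every closed positive $(1,1)$-current $A$.
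\end{enumerate}
\end{lemma}

\begin{proof}
K\"ahler forms span the $(1,1)$-forms at each point. So every test form is a combination of their products with smooth coefficients, which gives (a).

By (a), it is enough to prove (b) for $p=n-1$. Write $A=\theta+dd^cu$ with $\theta$ smooth. By \eqref{ibp} the measure $(\theta+dd^c\max(u,-M))P$ is zero. It agrees with $AP$ on $\{u>-M\}$, and $M$ is arbitrary.
\end{proof}

\begin{lemma}\label{ceg}
Let $\vartheta$ be a K\"ahler form. Let $\varphi_j$ and $a^1_j,\dots,a^n_j$ be uniformly bounded $\vartheta$-psh functions. Assume that $\varphi_j$ converges in $L^1$ to a $\vartheta$-psh function $\varphi$, and that $a^i_j\searrow a^i$. Put $\mu_j=\bigwedge_i(\vartheta+dd^ca^i_j)$. Then $\int_X|\varphi_j-\varphi|\,d\mu_j\to0$.
\end{lemma}

\begin{proof}
Let $\mu_\infty=\bigwedge_i(\vartheta+dd^ca^i)$, and let $g$ be a bounded $\vartheta$-psh function. Integration by parts writes $\int g\,d(\mu_j-\mu_\infty)$ as a sum of integrals of $a^i_j-a^i$ against measures dominated by the Monge--Amp\`ere capacity. So it tends to $0$, uniformly for uniformly bounded $g$.

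As $|\varphi_j-\varphi|=2\max(\varphi_j,\varphi)-\varphi_j-\varphi$, we may therefore replace $\mu_j$ by $\mu_\infty$. Now use Cegrell's lemma (\cite[Lemma 5.2]{Ce}, \cite[Lemma 1.4]{CK}): integration against a finite measure vanishing on pluripolar sets is continuous along uniformly bounded $L^1$-convergent sequences of $\vartheta$-psh functions.
\end{proof}

Call a symmetric bilinear form $Q$ on a finite-dimensional real space \emph{Lorentzian} if it has at most one positive eigenvalue. This property passes to limits.

\begin{lemma}\label{lin}
Let $Q$ be Lorentzian. Suppose that $b\notin\ker Q$, $Q(b,b)\ge0$ and $Q(a,b)=0$. Then $Q(a,a)\le0$. If $Q(a,a)=0$, then $a-\lambda b\in\ker Q$ for some $\lambda$ with $\lambda Q(b,b)=0$.
\end{lemma}

\begin{proof}
Modulo its kernel, $Q$ has signature $(1,s)$. If $Q(b,b)>0$, it is negative definite on $b^\perp$. If $Q(b,b)=0$, it is negative semidefinite on $b^\perp$ with null space $\mathbb Rb$.
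\end{proof}

\subsection*{A finite family of currents}
Fix closed positive $(1,1)$-currents $A^i=\theta^i+dd^cu^i$, $1\le i\le r$, with $\theta^i$ smooth, and a K\"ahler form $\om$. In applications this list contains all the currents under discussion.

Demailly's regularization theorem \cite[Theorem 1.1]{De} gives smooth functions $u^i_j\searrow u^i$ such that
\[
A^i_j:=\theta^i+dd^cu^i_j\ge-\ell_j\om .
\]
Here the $\ell_j\ge0$ are continuous and decreasing in $j$. They tend to $0$ at each point where all the $u^i$ have zero Lelong number. After subtracting constants, $u^i_j\le-1$. Put $\Psi_j=\sum_i u^i_j$ and $\rho_j=-\log(-\Psi_j)$, and denote their limits by $\Psi$ and $\rho$.

Replace $\om$ by a multiple so large that $\om+\sum_i\theta^i$, $\om+dd^c\Psi_j$ and $\om+\sum_iA^i_j$ are nonnegative for all $j$. Add two currents to the list:
\[
A^{r+1}=\om+dd^c\rho,\qquad A^{r+2}=2\om .
\]
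Their approximants are $A_j^{r+1}=\om+dd^c\rho_j$ and $A^{r+2}_j=2\om$.

Let $V\cong\mathbb R^{r+2}$ be the space of formal real combinations of the $A^i$. Let $V_+$ consist of those with nonnegative coefficients, and $V_{++}$ of those with positive coefficients. For an element of $V$, or a product of such elements, the index $j$ means that each $A^i$ is replaced by $A^i_j$. Set
\[
\beta=\sum_{i=1}^{r+2}A^i=\vartheta+dd^c\psi,\qquad \psi=\Psi+\rho=\rho-e^{-\rho},\qquad\psi_j=\rho_j-e^{-\rho_j}.
\]
The form $\vartheta$ is K\"ahler. Since $dd^c\rho_j=d\rho_j\we d^c\rho_j+dd^c\Psi_j/|\Psi_j|$, we have
\begin{equation}\label{complete}
\om\le\beta_j,\qquad d\rho_j\we d^c\rho_j\le\beta_j,\qquad\pm dd^c\rho_j\le\beta_j .
\end{equation}
The same computation gives $d\rho\we d^c\rho\we\beta^{n-1}\le\beta^n$ on $\{\rho>-\infty\}$. Note also that $\int\beta_j^n=\int\vartheta^n$.

For $k,\ep>0$ the compact sets $\{\rho_j\ge-k,\ \ell_j\ge\ep\}$ decrease to the empty set. Hence each $A\in V_{++}$ admits a constant $C$, independent of $k$, such that
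\begin{equation}\label{comp}
C^{-1}\beta_j\le A_j\le C\beta_j\quad\text{on }\{\rho_j\ge-k\},\qquad j\ge j(k).
\end{equation}
Finally, let $P$ be a product of elements of $V$ and let $\zeta\in C_c(\mathbb R)$. The convergence theorem, applied to $\max(u^i_j,-M)$ and $\max(\rho_j,-M)$ with $M$ large, gives
\begin{equation}\label{weak}
\zeta(\rho_j)P_j\longrightarrow\zeta(\rho)P\quad\text{weakly}.
\end{equation}

\subsection*{Densities and energy}
Let $\nu=\beta^n$. A product of $n$ elements of $V$ has a bounded density with respect to $\nu$. We identify measures with their densities; in particular, functions are integrated against $\nu$. Choosing densities for the monomials in the $A^i$ gives a symmetric $n$-linear form on $V$ at almost every point, so that $V$-valued functions can be used as factors. This form is nonnegative on $V_+$. A fixed product of $n$ elements of $V_{++}$ is bounded below by a positive constant.

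For a product $\Theta$ of $n-1$ elements of $V$, put $E_\Theta(f,g)=\int df\we d^cg\we\Theta$ and $E_\Theta(f)=E_\Theta(f,f)$. Let $H$ be the completion of $C^\infty(X)$ in the norm
\begin{equation}\label{norm}
\|f\|_\beta^2=\int f^2\beta^n+\int df\we d^cf\we\beta^{n-1}.
\end{equation}
For smooth $g$ the measure $dd^cg\we\beta^{n-1}$ has bounded density. So the energy is closable, and $H\subset L^2(\nu)$. Every $E_\Theta$ extends continuously to $H$. It is comparable to $E_{\beta^{n-1}}$ when the factors of $\Theta$ lie in $V_{++}$.

We have $\cB\subset H$, with norm given by \eqref{norm}. Indeed, if smooth $C\om$-psh functions $u_l$ decrease to a bounded $u$, then by \eqref{ibp}
\[
E_{\beta^{n-1}}(u_l-u)\le\int(u_l-u)(C\om+dd^cu)\beta^{n-1}\longrightarrow0 .
\]

For $f\in H$ and $F\in L^2(\nu)$, we write $dd^cf\we\Theta=F$ if $E_\Theta(f,g)=-\int gF$ for all $g\in H$. Taking $g=1$ shows that $\int F=0$. Let $\cD$ be the space of those $f\in H$ for which such an $F$ exists for every product $\Theta$ of $n-1$ elements of $V$. For $f\in\cD$ the function $dd^cf\we\Theta$ is multilinear in the factors of $\Theta$, so these may again be $V$-valued functions.

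\section{Proofs}

We keep the notation of Section 2. The analytic input is the following weak form of \eqref{alex}. Its proof is independent of the arguments that use it, and is given at the end of the section.

\begin{proposition}\label{hodge}
Let $A\in V_{++}$, and let $\Om$ be a product of $n-2$ elements of $V_{++}$. Let $f\in H$ satisfy $dd^cf\we A\Om\in L^2(\nu)$, and let $e=\sum e^iA^i$ with $e^i\in C^\infty(X)$. Then
\[
\int e^2\Om-2\sum_iE_{A^i\Om}(e^i,f)\le\int\frac{\big((e+dd^cf)A\Om\big)^2}{A^2\Om}.
\]
\end{proposition}

We first draw the consequences for products with factors in $V_{++}$.

\begin{lemma}\label{reg}
Let $A$ and $\Om$ be as in Proposition \ref{hodge}, and put $\Theta=A\Om$.
\begin{enumerate}
\item[(a)] If $f\in H$ and $dd^cf\we\Theta\in L^2(\nu)$, then $f\in\cD$.
\item[(b)] For all $f\in\cD$ and $e\in L^2(\nu;V)$,
\begin{equation}\label{star}
\int e\,(e+2dd^cf)\,\Om\le\int\frac{\big((e+dd^cf)A\Om\big)^2}{A^2\Om}.
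\end{equation}
\item[(c)] The functions $dd^cf\we\Theta$, $f\in\cD$, are dense in $\{F\in L^2(\nu):\int F=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{hodge} to $e=\pm\phi a$, where $a\in V_{++}$ and $\phi$ is smooth with $\|\phi\|_{L^2(\nu)}=1$. This bounds $|E_{a\Om}(\phi,f)|$ independently of $\phi$. Thus $dd^cf\we a\Om\in L^2(\nu)$. We can replace the other factors in the same way, one at a time. Since $V_{++}$ spans $V$, this proves (a). Part (b) now follows from Proposition \ref{hodge}, because smooth functions are dense in $L^2(\nu)$.

By (a), $f\mapsto-dd^cf\we\Theta$ with domain $\cD$ is the self-adjoint operator associated with the closed form $E_\Theta$. To prove (c), we show that its kernel consists of constants.

Let $E_\Theta(f)=0$, and take smooth $f_l\to f$ in $H$. Put $g_l=\arctan f_l-c_l$, with constants $c_l$ such that $\int g_l\om^n=0$. These functions are uniformly bounded, and $E_{\beta^{n-1}}(g_l)\to0$. We claim that $\int g_l^2\beta^p\om^{n-p}\to0$ for $0\le p\le n$. For $p=0$ this follows from the Poincar\'e inequality. Assume it for some $p<n$, and put $\Theta'=\beta^p\om^{n-1-p}$ and $\psi^M=\max(\psi,-M)$. Then
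\[
\int_{\{\psi>-M\}}g_l^2\beta\Theta'\le\int g_l^2(\vartheta+dd^c\psi^M)\Theta'
\le C\int g_l^2\om\Theta'+|E_{\Theta'}(g_l^2,\psi^M)|\longrightarrow0 .
\]
The mass of $\beta\Theta'$ on $\{\psi\le-M\}$ tends to $0$ as $M\to\infty$. This proves the claim for $p+1$. The case $p=n$ shows that $f$ is constant $\nu$-almost everywhere.
\end{proof}

If $P$ is a product of elements of $V_+$, we write $P_\ep$ for the product obtained by adding $\ep\beta$ to each factor.

\begin{lemma}\label{lor}
Let $\Om$ be a product of $n-2$ elements of $V_+$. The form $Q_\Om(a,b)=ab\Om$ on $V$ is Lorentzian at almost every point. The form $\int Q_\Om$ is Lorentzian as well.
\end{lemma}

\begin{proof}
By approximating $\Om$ with $\Om_{1/l}$, we may assume that its factors lie in $V_{++}$. In \eqref{star} take $A=\beta$, $f=0$, and let $e$ be $a\in V$ times an indicator function. This gives $Q_\Om(a,a)Q_\Om(\beta,\beta)\le Q_\Om(a,\beta)^2$ almost everywhere, simultaneously for all rational $a$, and hence for all $a$. So $Q_\Om$ is negative semidefinite on a hyperplane.

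If $\int a\beta\Om=0$, take $A=\beta$ and $e=a$ in \eqref{star}. By Lemma \ref{reg}(c) we can choose $f$ to make the right side arbitrarily small. Thus $\int a^2\Om\le0$.
\end{proof}

We turn to degenerate products. Let $\Theta$ be a product of $n-1$ elements of $V_+$, and let $\gamma=a+dd^cf$ with $a\in V$ and $f\in\cD$. Define
\[
N_\Theta(\gamma)=\int\frac{(\gamma\Theta)^2}{\beta\Theta},
\]
where $0/0=0$ and $x^2/0=\infty$ for $x\ne0$. Estimates for $\Theta_\ep$ pass to $\Theta$ by the following monotonicity formula.

\begin{lemma}\label{mono}
For $0<\ep\le1$ we have $N_\Theta(\gamma)\le N_{\Theta_\ep}(\gamma)+C\ep$. The constant $C$ does not depend on $f$ or $\ep$, and $C=0$ if $a=0$. In particular $N_\Theta(\gamma)<\infty$.
\end{lemma}

\begin{proof}
Consider first a product $A\Om$ with factors in $V_{++}$. Put $h=\gamma A\Om/\beta A\Om\in L^2(\nu)$. For $e=a-h\beta$ the right side of \eqref{star} vanishes. As $\int dd^cf\we a\Om=0$, we obtain
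\[
\int(2h\gamma-h^2\beta)\beta\Om\ge\int a^2\Om .
\]
The inequality $x^2/y\ge2hx-h^2y$ then gives
\[
N_{(A+\ep\beta)\Om}(\gamma)\ge\int(2h\gamma-h^2\beta)(A+\ep\beta)\Om\ge N_{A\Om}(\gamma)+\ep\int a^2\Om .
\]
Apply this to each factor of $\Theta_s$ in turn, where $0<s\le1$. The result is $N_{\Theta_s}(\gamma)\le N_{\Theta_{s+\ep}}(\gamma)+C\ep$. Let $s\to0$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

Call $g\in L^\infty(\nu)$ \emph{$\Theta$-harmonic} if $\int g\,dd^cf\we\Theta=0$ for all $f\in\cD$. Such a function need not be constant, but it shares two properties with the constants.

\begin{lemma}\label{harm}
Let $\Theta$ be a product of $n-1$ elements of $V_+$ with $\int\beta\Theta>0$, and let $g$ be $\Theta$-harmonic.
\begin{enumerate}
\item[(a)] The function $g^2$ is $\Theta$-harmonic.
\item[(b)] If $a\in V$ and $\int a\Theta=0$, then $\int g\,a\Theta=0$.
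\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Riesz representation theorem gives $f_\ep\in H$ with
\[
dd^cf_\ep\we\Theta_\ep=(f_\ep-g)\beta\Theta_\ep .
\]
By Lemma \ref{reg}(a), $f_\ep\in\cD$. Test the equation with $f_\ep$, and use that $g$ is $\Theta$-harmonic:
\begin{equation}\label{comm}
E_{\Theta_\ep}(f_\ep)+\int(f_\ep-g)^2\beta\Theta_\ep=\int g(g-f_\ep)\beta\Theta_\ep=-\int g\,dd^cf_\ep\we(\Theta_\ep-\Theta).
\end{equation}
The first equality bounds $\int(f_\ep-g)^2\beta\Theta_\ep$ uniformly in $\ep\le1$. With Lemma \ref{mono} we get
\begin{equation}\label{bds}
\int f_\ep^2\beta\Theta_\ep\le C,\qquad N_\Theta(dd^cf_\ep)\le N_{\Theta_\ep}(dd^cf_\ep)\le C .
\end{equation}

We claim that the last integral in \eqref{comm} tends to $0$. By \eqref{bds}, replacing $g$ there by a smooth $\phi$ changes it by at most $C\|g-\phi\|_{L^2(\nu)}$, uniformly in $\ep$. The current $\Theta_\ep-\Theta$ is a sum of products of elements of $V_+$, and $\int\beta(\Theta_\ep-\Theta)=O(\ep)$. Hence
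\[
\Big|\int\phi\,dd^cf_\ep\we(\Theta_\ep-\Theta)\Big|=\Big|\int f_\ep\,dd^c\phi\we(\Theta_\ep-\Theta)\Big|\le C_\phi\int|f_\ep|\,\beta(\Theta_\ep-\Theta)=O(\sqrt\ep),
\]
by \eqref{bds} and the Cauchy--Schwarz inequality. This proves the claim.

So the left side of \eqref{comm} tends to $0$. Approximating $f_\ep$ in $H$, we find smooth functions $\phi_l$ with $\phi_l\to g$ in $L^2(\beta\Theta)$ and $E_\Theta(\phi_l)\to0$. Let $G$ be a smooth function with bounded derivative such that $G(s)=s^2$ for $|s|\le\|g\|_\infty$. For $f\in\cD$ we have $N_\Theta(dd^cf)<\infty$, and therefore
\[
\int g^2dd^cf\we\Theta=\lim_l\int G(\phi_l)\,dd^cf\we\Theta=-\lim_lE_\Theta(G(\phi_l),f)=0 .
\]

(b) Put $c_\ep=\int a\Theta_\ep/\int\beta\Theta_\ep$, so that $c_\ep=O(\ep)$. By Lemma \ref{reg}(c), we can choose $f\in\cD$ so that $(a+dd^cf)\Theta_\ep$ is as close as we wish to $c_\ep\beta\Theta_\ep$ in $L^2(\nu)$. In particular we can arrange $N_{\Theta_\ep}(a+dd^cf)\le C\ep^2$. Lemma \ref{mono} gives $N_\Theta(a+dd^cf)\le C\ep$. Thus
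\[
\Big|\int g\,a\Theta\Big|=\Big|\int g\,(a+dd^cf)\Theta\Big|\le C\sqrt\ep ,
\]
and we let $\ep\to0$.
\end{proof}

We can now settle the quadratic case.

\begin{proposition}\label{two}
Let $S,T$ be closed positive $(1,1)$-currents, and let $\Om$ be a product of $n-2$ such currents. If $S^2\Om=ST\Om=T^2\Om\ne0$, then $S\Om=T\Om$.
\end{proposition}

\begin{proof}
Let the list $(A^i)$ contain $S$, $T$, the factors of $\Om$ and an arbitrary K\"ahler form $\om'$. Put $\alpha=S-T$, $B=S+T$, $\Theta=B\Om$ and $Q=Q_\Om$. By assumption $Q(\alpha,\alpha)=Q(\alpha,B)=0$ almost everywhere.

Where $Q(B,\beta)>0$, define $\lambda=Q(\alpha,\beta)/Q(B,\beta)\in[-1,1]$. Where $Q(B,\beta)=0$, set $\lambda=0$; at these points $S,T\in\ker Q$, because $Q\ge0$ on $V_+\times V_+$. Lemmas \ref{lor} and \ref{lin} show that, almost everywhere,
\begin{equation}\label{ker}
e:=\alpha-\lambda B\in\ker Q,\qquad\lambda\,B\Theta=0 .
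\end{equation}

We check that $\lambda$ is $\Theta$-harmonic. Fix $f\in\cD$ and $s\in\mathbb R$. Apply \eqref{star} to $se$, with $A=\beta$ and with $\Om_\ep$ in place of $\Om$:
\[
s^2\int e^2\Om_\ep+2s\int e\,dd^cf\,\Om_\ep\le2s^2\int\frac{(e\beta\Om_\ep)^2}{\beta^2\Om_\ep}+2N_{\beta\Om_\ep}(dd^cf).
\]
By \eqref{ker}, both $e^2\Om_\ep$ and $e\beta\Om_\ep$ are uniformly $O(\ep)$. Also $|e\beta\Om_\ep|\le C\beta^2\Om_\ep$, since $e$ is bounded. So the two terms containing $s^2$ tend to $0$ with $\ep$. By Lemma \ref{mono} the last term is at most $2N_{2\beta\Om_{1+\ep}}(dd^cf)$, which stays bounded. Therefore $s\int e\,dd^cf\,\Om$ is bounded above independently of $s$, and the integral must vanish. This means that
\[
\int\lambda\,dd^cf\we\Theta=\int dd^cf\we\alpha\Om=0 .
\]

By Lemma \ref{harm}(a), $\lambda^2$ is also $\Theta$-harmonic. The number $c=\int B\Theta/\int\beta\Theta$ is positive, because $B\Theta=4S^2\Om\ne0$. Lemma \ref{harm}(b) with $g=\lambda^2$ and $a=B-c\beta$ gives
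\[
c\int\lambda^2\beta\Theta=\int\lambda^2B\Theta=0 .
\]
Hence $\lambda=0$ and $\alpha\in\ker Q$ almost everywhere. In particular $\alpha\om'\Om=0$. Since $\om'$ was arbitrary, Lemma \ref{test}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (2) holds, Lemma \ref{test}(b) shows that all the measures $S^kT^{m-k}\Om$ are equal. This gives (1).

Assume (1). Let $d_k$ be the density of $S^kT^{m-k}\Om$, and put $D_k=\int d_k$. After $\ep\beta$ is added to every factor, both sequences are positive, and they are log-concave by Lemma \ref{lor}. Letting $\ep\to0$ gives
\begin{equation}\label{logc}
d_j^{\,l-i}\ge d_i^{\,l-j}d_l^{\,j-i}\quad\text{a.e.},\qquad D_j^{\,l-i}\ge D_i^{\,l-j}D_l^{\,j-i}\qquad(i<j<l).
\end{equation}
These inequalities do not use \eqref{eq}. For $i=0$ and $l=m=n$, the first is Dinew's inequality \cite{Di1}.

By \eqref{logc}, $d_k\ge d_0=d_m$ and $D_k\ge D_0>0$ for all $k$. By (1), the concave sequence $\log D_k$ attains its minimum at an interior index. It is therefore constant, and so
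\begin{equation}\label{all}
S^kT^{m-k}\Om=\mu\ne0,\qquad0\le k\le m .
\end{equation}

We show by induction on $m$ that \eqref{all} implies $\alpha\Om=0$, where $\alpha=S-T$. The case $m=2$ is Proposition \ref{two}. For $m>2$ the same proposition gives
\[
\alpha\,S^kT^{m-2-k}\Om=0,\qquad0\le k\le m-2 .
\]
So for any K\"ahler form $\om'$ the measures $S^kT^{m-1-k}\om'\Om$, $0\le k\le m-1$, coincide. They are nonzero. Otherwise the positive current $S^{m-1}\Om$ would vanish, and so would $\mu$ by Lemma \ref{test}(b). The induction hypothesis gives $\alpha\om'\Om=0$, and Lemma \ref{test}(a) gives (2).

It remains to cancel K\"ahler currents. Suppose that $\alpha R\Om'=0$, where $R$ is a K\"ahler current and $\Om'$ has at most $n-3$ factors. We must show that $\alpha\Om'=0$; the converse is Lemma \ref{test}(b). By Lemma \ref{test}(a) we may adjoin K\"ahler forms to $\Om'$ until it has exactly $n-3$ factors. By polarization it then suffices to prove $\alpha\om'^2\Om'=0$ for every K\"ahler form $\om'$ with $2\om'\le R$.

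Put $\om'$ and $R-2\om'$ in the list, and regard $R$ as the element $2\om'+(R-2\om')$ of $V_+$. At points where $\beta\om'^2\Om'=0$ there is nothing to prove. At almost every other point, consider the Lorentzian forms
\[
Q_1=Q_{\om'\Om'},\qquad Q_2=Q_{(R-\om')\Om'} .
\]
We have $Q_i(R,\beta)>0$. By Lemma \ref{test}(b), $Q_i(\alpha,R)=0$ and $Q_1(\alpha,\alpha)+Q_2(\alpha,\alpha)=0$. Lemma \ref{lin} makes both summands nonpositive, so $Q_1(\alpha,\alpha)=0$. The same lemma gives $\alpha-\lambda R\in\ker Q_1$ with $\lambda Q_1(R,R)=0$. Since $0\le Q_1(R,\om')\le Q_1(R,R)$, we conclude that
\[
\alpha\om'^2\Om'=Q_1(\alpha,\om')=\lambda Q_1(R,\om')=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\Om'$ be the product of $\Om$ with any $n-m-p-1$ K\"ahler forms. Let $d_k$ be the density of $S^kT^{m+1-k}\Om'$. Lemma \ref{test}(b) gives $d_0=d_m$ and $d_1=d_{m+1}$. By \eqref{logc}, with $m+1$ in place of $m$, the first equality implies $d_1\ge d_0$ and the second implies $d_m\ge d_1$. So these four densities agree, and they are not identically zero. Theorem \ref{main} gives $S\Om'=T\Om'$, and Lemma \ref{test}(a) removes the K\"ahler forms.
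\end{proof}

We still have to prove Proposition \ref{hodge}. Inequality \eqref{alex} is not preserved by weak limits, so the smooth approximants must be corrected. The next lemma will show that the corrections are small. Norms are defined as in \eqref{norm}.

\begin{lemma}\label{dual}
Let $\tb_j=\vartheta+dd^c\tilde\psi_j$ be K\"ahler forms whose potentials decrease to a bounded function $\tilde\psi$, and put $\tb=\vartheta+dd^c\tilde\psi$. Let $\tau_j=h_j\tb_j^n$ converge weakly to $\tau$, where the $h_j$ are smooth and $|h_j|\le M$. Assume that
\[
\Big|\int v\,d\tau\Big|\le\delta\|v\|_{\tb}\qquad\text{for all }v\in\cB .
\]
If $g_j$ are smooth functions with $\sup|g_j|+\|g_j\|_{\tb_j}$ bounded, then
\[
\limsup_j\Big|\int g_j\tau_j\Big|\le\delta\limsup_j\|g_j\|_{\tb_j}.
\]
\end{lemma}

\begin{proof}
Fix $0<t<1$. By the Aubin--Yau theorem \cite{Au,Yau} there are smooth $v_j$ with
\[
(\tb_j+t\,dd^cv_j)^n=e^{nt(v_j-h_j)}\tb_j^n,\qquad\tb_j+t\,dd^cv_j>0 .
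\]
The maximum principle gives $|v_j|\le M$. The arithmetic-geometric mean inequality and $e^x\ge1+x$ give
\[
r_j:=dd^cv_j\we\tb_j^{n-1}-(v_j-h_j)\tb_j^n\ge0 .
\]
Since $\int(e^{nt(v_j-h_j)}-1)\tb_j^n=0$, Taylor's formula shows that $\int r_j=-\int(v_j-h_j)\tb_j^n=O(t)$, uniformly in $j$. Hence for $g\in\cB$,
\begin{equation}\label{approx}
\int g\tau_j=\int v_j\big(g\tb_j^n-dd^cg\we\tb_j^{n-1}\big)+O(t)\sup|g| .
\end{equation}
The integral on the right is the scalar product of $g$ and $v_j$ for the norm $\|\cdot\|_{\tb_j}$.

The $\vartheta$-psh functions $\tilde\psi_j+tv_j$ are uniformly bounded. From any subsequence, extract one that converges in $L^1$ to a $\vartheta$-psh function $\tilde\psi+tv$. Then $v\in\cB$ and $|v|\le M$. By Lemma \ref{ceg},
\[
\int|v_j-v|\,\big(\tb_j^n+|dd^cv\we\tb_j^{n-1}|\big)\longrightarrow0 .
\]
Also $\int v\tau_j\to\int v\,d\tau$, because $v$ is bounded and quasi-continuous and the measures $|\tau_j|,|\tau|$ are uniformly dominated by capacity. It follows that $\int v_j\tau_j\to\int v\,d\tau$.

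Take $g=v$ in \eqref{approx} and use the convergence theorem. We get
\[
\|v\|_{\tb}^2=\int v\,d\tau+O(t)\le\delta\|v\|_{\tb}+O(t),
\]
so $\|v\|_{\tb}\le\delta+O(\sqrt t)$. Next take $g=v_j$ in \eqref{approx}:
\[
\limsup_j\|v_j\|_{\tb_j}^2\le\int v\,d\tau+O(t)\le\delta^2+O(\sqrt t).
\]
The final bound does not depend on the subsequence, so it holds for the whole sequence. Now take $g=g_j$ in \eqref{approx}, apply the Cauchy--Schwarz inequality, and let $j\to\infty$ and then $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hodge}]
Put $\Theta=A\Om$ and $h=(e+dd^cf)\Theta/A\Theta\in L^2(\nu)$. Below, $C$ depends only on $A$, $\Om$, $e$ and the data of Section 2.

Fix $0<\delta<1$. Choose smooth functions $f'$ and $h'$ with $\|f'-f\|_\beta+\|h'-h\|_{L^2(\nu)}\le\delta$. Put
\[
\gamma=e+dd^cf',\qquad\sigma=(\gamma-h'A)\Theta=dd^c(f'-f)\we\Theta+(h-h')A\Theta .
\]
Then
\begin{equation}\label{small}
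\Big|\int g\sigma\Big|\le C\delta\|g\|_\beta,\qquad g\in H .
\end{equation}
We shall prove that
\begin{equation}\label{goal}
\int\gamma^2\Om\le\big(\|h'\|_{L^2(A\Theta)}+C\delta\big)^2+C\delta .
\end{equation}
By Stokes' theorem the left side equals $\int e^2\Om-2\sum_iE_{A^i\Om}(e^i,f')$. So the proposition follows by letting $\delta\to0$.

\smallskip
1. \emph{The correction.} Put $\gamma_j=\sum_ie^iA^i_j+dd^cf'$ and $\sigma_j=(\gamma_j-h'A_j)\Theta_j$. By \eqref{comp} and the fact that $V_{++}$ spans $V$, there is $M\ge1$, independent of $k$, with the following properties. First, $\pm dd^cf'\le M\om$. Second, $|\sigma_j|\le MA_j\Theta_j$ on $\{\rho_j\ge-5k\}$ for large $j$.

Fix $k\ge M/\delta$, and consider only large $j$. Let $U_j=\{\rho_j>c_j\}$, where $c_j\in(-5k,-4k)$ is a regular value of $\rho_j$. On $\overline U_j$ the factors of $\Theta_j$ are K\"ahler forms uniformly comparable to $\beta_j$. Solve the linear elliptic problem
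\begin{equation}\label{corr}
dd^cw_j\we\Theta_j-w_jA_j\Theta_j=-\sigma_j\ \text{ in }U_j,\qquad w_j=0\ \text{ on }\partial U_j .
\end{equation}
The boundary may be empty. The maximum principle gives $|w_j|\le M$.

\smallskip
2. \emph{The correction is small.} Fix a smooth $\zeta:\mathbb R\to[0,1]$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
\[
\xi_j=\zeta(\rho_j/2k),\qquad\xi=\zeta(\rho/2k),\qquad g_j=\xi_jw_j,\qquad\tau_j=\xi_j\sigma_j .
\]
Multiply \eqref{corr} by $\xi_j^2w_j$ and integrate by parts:
\[
\int dg_j\we d^cg_j\we\Theta_j+\int g_j^2A_j\Theta_j=\int g_j\tau_j+\int w_j^2\,d\xi_j\we d^c\xi_j\we\Theta_j .
\]
By \eqref{complete} the last term is at most $CM^2/k^2\le C\delta^2$. Thus
\begin{equation}\label{en}
\|g_j\|_{\beta_j}^2\le C\Big|\int g_j\tau_j\Big|+C\delta^2 .
\end{equation}
In particular these norms are bounded in $j$.

Choose a smooth convex nondecreasing function $\kappa$ that is bounded below and satisfies $\kappa(s)=s$ for $s\ge-5k-e^{5k}$. Put $\tilde\psi_j=\kappa(\psi_j)$ and $\tilde\psi=\kappa(\psi)$. Since $0\le\kappa'\le1$, the forms $\tb_j=\vartheta+dd^c\tilde\psi_j$ are K\"ahler. They equal $\beta_j$ on $U_j$. So $\tau_j/\tb_j^n$ is uniformly bounded, and $\tau_j\to\xi\sigma$ by \eqref{weak}.

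On the plurifine open set $\{\rho>-5k\}$ we have $\tilde\psi=\psi$. Moreover $\xi\in\cB$, and the measure $d\xi\we d^c\xi\we\beta^{n-1}$ is carried by this set and bounded by $C\beta^n$. The Leibniz rule therefore gives $\|\xi v\|_\beta\le C\|v\|_{\tb}$ for $v\in\cB$. By \eqref{small}, Lemma \ref{dual} applies with $C\delta$ in place of $\delta$. Together with \eqref{en} it yields
\begin{equation}\label{gsmall}
\limsup_j\|g_j\|_{\beta_j}\le C\delta .
\end{equation}

\smallskip
3. \emph{Passage to the limit.} Equation \eqref{corr} says that $(\gamma_j+dd^cw_j)\Theta_j=(h'+w_j)A_j\Theta_j$. By \eqref{alex},
\[
(\gamma_j+dd^cw_j)^2\Om_j\le(h'+w_j)^2A_j\Theta_j\quad\text{on }U_j .
\]
Multiply this by $\chi_j=\zeta(\rho_j/k)$ and integrate. On the support of $\chi_j$ we have $w_j=g_j$ and $dw_j=dg_j$. The terms containing $dd^cw_j$ are
\begin{align*}
\int\chi_je^i\,dd^cw_j\we A^i_j\Om_j&=-\int d(\chi_je^i)\we d^cw_j\we A^i_j\Om_j,\\
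\int\chi_j\,dd^cw_j\we dd^cf'\we\Om_j&=-\int d\chi_j\we d^cw_j\we dd^cf'\we\Om_j,\\
\int\chi_j\,(dd^cw_j)^2\we\Om_j&=-\int dw_j\we d^cw_j\we dd^c\chi_j\we\Om_j .
\end{align*}
By \eqref{complete} and \eqref{comp}, their absolute values are at most
\[
C\|g_j\|_{\beta_j},\qquad CMk^{-1}\|g_j\|_{\beta_j},\qquad Ck^{-1}\|g_j\|_{\beta_j}^2,
\]
respectively. Also $\int\chi_jw_j^2A_j\Theta_j\le C\|g_j\|_{\beta_j}^2$. Let $j\to\infty$, using \eqref{weak} and \eqref{gsmall}:
\[
\int\zeta(\rho/k)\,\gamma^2\Om\le\big(\|h'\|_{L^2(A\Theta)}+C\delta\big)^2+C\delta .
\]
The measure $\gamma^2\Om$ has no mass on $\{\rho=-\infty\}$. Letting $k\to\infty$ gives \eqref{goal}.
\end{proof}

\section{Observations and Corollaries}

In the examples below $X$ is a complex torus and $e_j=i\,dz_j\we d\bar z_j$.

\begin{observation}
Condition (1) of Theorem \ref{main} does not follow from \eqref{eq}: for $n=m=2$, take $S=2e_1+e_2$ and $T=e_1+2e_2$. For $n=3$ the same forms show that the non-vanishing assumption in Theorem \ref{lower} is needed. The assumption $\mu\ne0$ in Theorem \ref{main} is needed too: for $n=m=2$, take $S=e_1$ and $T=2e_1$.
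\end{observation}

\begin{observation}
A factor $R_i$ that is not a K\"ahler current cannot always be cancelled. For $n=3$ and $m=2$, take $\Om=e_3$, $S=e_1+e_2$ and $T=S+e_3$. Nor can $\np S=\np T$ be replaced by $S=T$ in general, since adding an effective divisor to $S$ changes no non-pluripolar product.
\end{observation}

\begin{observation}
Theorem \ref{main} fails already when $\Om$ is a sum of two products. For $n=4$ and $m=2$, take
\[
\Om=e_1e_2+e_3e_4,\qquad S=2e_1+e_2+e_3+e_4,\qquad T=e_1+e_2+2e_3+e_4 .
\]
Then $S^2\Om=ST\Om=T^2\Om=6e_1e_2e_3e_4$, whereas $(S-T)\Om=e_1e_3e_4-e_1e_2e_3\ne0$.
\end{observation}

\begin{observation}
The positivity of $S$ and $T$ is used to bound $\lambda$. Thus Theorem \ref{main} does not cover the $m$-subharmonic potentials of \cite{DL}. The proof of Lemma \ref{harm}(a) is also not quantitative, and we obtain no stability estimate.
\end{observation}

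Finally, we return to potentials. Let $\theta$ be a smooth closed real $(1,1)$-form in a big class, and write $\theta_u=\theta+dd^cu$. For a $\theta$-psh function $u$, set
\[
P_\theta[u]=\big(\sup\{w\in PSH(X,\theta): w\le0,\ w\le u+C\text{ for some }C\}\big)^* .
\]
By \cite[Theorem 1.3]{DDL1}, the functions in a relative full mass class $\mathcal E(X,\theta,\phi)$ of positive mass all have the same envelope $P_\theta[\,\cdot\,]$. This applies in particular to $\mathcal E(X,\om)$. So the case $m=n$ of the next statement contains Theorem \ref{dinew}.

\begin{corollary}\label{cor}
Let $u,v$ be $\theta$-psh functions with $P_\theta[u]=P_\theta[v]$. Let $2\le m\le n$, and let $\Om$ be a product of $n-m$ closed positive $(1,1)$-currents. If $\np{\theta_u^m\we\Om}=\np{\theta_v^m\we\Om}\ne0$, then $\np{\theta_u\we\Om}=\np{\theta_v\we\Om}$. If moreover all factors of $\Om$ are K\"ahler currents, then $u-v$ is constant.
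\end{corollary}

\begin{proof}
By \cite[Theorem 1.1 and Remark 2.5]{DDL1}, the total mass of a mixed product does not change when a factor $\theta_u$ is replaced by $\theta_w$, provided $w$ is $\theta$-psh and $u-C\le w\le P_\theta[u]+C$. The same holds for $v$. Hence condition (1) of Theorem \ref{main} is satisfied, which proves the first claim.

If the factors of $\Om$ are K\"ahler currents, the theorem gives $\np{\theta_u}=\np{\theta_v}$. Put $w=\log(e^u+e^v)$ and $s=e^{u-w}$. The chain rule gives
\[
\np{\theta_w}=\np{\theta_u}+s(1-s)\,d(u-v)\we d^c(u-v).
\]
Since $u\le w\le P_\theta[u]+C$, the currents $\np{\theta_w}$ and $\np{\theta_u}$ have the same mass against $\om^{n-1}$. So $d(u-v)=0$ almost everywhere. As $u-v\in W^{1,1}(X)$, it is constant.
\end{proof}

\end{document}
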